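\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\def\PP{{\mathbf P}}
\def\OO{\mathcal{O}}
\def\F{\mathcal{F}}
\def\cM{\mathcal{M}}

\begin{document}

\title{Secant planes and the minimal resolution conjecture for special linear series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The Brill--Noether theorem gives the dimension of the variety $W^r_d(C)$ of line bundles of degree $d$ with at least $r+1$ sections on a general complex curve $C$ of genus $g$. The next question is which equations and syzygies these linear series satisfy. In their study of rank two Brill--Noether theory, Farkas and Ortega \cite{FO} proposed a criterion for the Koszul group $K_{p,1}(C,L)$ to vanish for \emph{all} $L\in W^r_d(C)$. It contains both the injective half of the Strong Maximal Rank Conjecture for quadrics and Green's Conjecture for general curves. We show that this criterion is false for very ample special linear series, and that it fails in every speciality.

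Write $\rho(g,r,d):=g-(r+1)(g-d+r)$ and
$$\delta_p(g,r,d):=\binom{r}{p-1}\Bigl(2d+1-g-\frac{(p-1)d}{r}-\frac{(r+1)(r+2)}{p+1}\Bigr).$$
As recalled in Section 2, $K_{p,1}(C,L)$ is the kernel of a linear map whose target is expected to exceed its source in dimension by the integer $\delta_p$. Non-vanishing should therefore impose $\delta_p+1$ conditions on $L$.

\begin{conjecture}[Minimal Resolution Conjecture, \cite{FO} Conjecture 5.4]\label{mrc}
Let $g,r,d,p\geq 1$ be integers with $g-d+r\geq 0$, such that
\begin{equation}\label{hyp}
r-1-\Bigl\lfloor\frac{g-1}{2}\Bigr\rfloor\leq p\leq d-g+1 \quad \mbox{ and }\quad \delta_p(g,r,d)\geq \rho(g,r,d).
\end{equation}
If $[C]\in \cM_g$ is general, then $K_{p,1}(C,L)=0$ for every $L\in W^r_d(C)$.
\end{conjecture}

For $L=K_C$ this is Voisin's theorem \cite{V1}, \cite{V2}. For $p=1$ and general $L$ it is part of the Maximal Rank Theorem \cite{La}. Its intended application, Mercat's Conjecture in rank two for general curves, was proved by other means in \cite{BF}.

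Some restriction on Conjecture \ref{mrc} is already implicit in the literature. If $A$ is a minimal pencil, then $K_{g-1,1}(C,K_C\otimes A)\neq 0$. This example shows that the effective gonality theorem of Farkas and Kemeny \cite{FK2} is sharp, and for large $g$ it satisfies (\ref{hyp}). It is, however, non-special and has $d<2r$, a range in which resolutions of curves are known to have unexpected terms \cite{EPSW}. Moreover, the Strong Maximal Rank Conjecture of Aprodu and Farkas \cite{AF} is stated only for $\rho<r-2$, so that all the linear series involved are very ample; Robu \cite{R} shows that it can fail without such numerical restrictions. One might thus expect Conjecture \ref{mrc} to hold for special linear series with $\rho<r-2$. It does not.

\begin{theorem}\label{genus16}
The integers $(g,r,d,p)=(16,9,24,3)$ satisfy (\ref{hyp}), with $\delta_3=\rho=6<r-2$. On a general curve $[C]\in \cM_{16}$, every $L\in W^9_{24}(C)$ is very ample with $h^0(C,L)=10$, and there is a one-dimensional family of such bundles for which
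$$\dim K_{3,1}(C,L)\geq 2.$$
\end{theorem}

Since $\delta_3=\rho$, the curves carrying an $L\in W^9_{24}(C)$ with $K_{3,1}(C,L)\neq 0$ form a virtual divisor in $\cM_{16}$, of the kind considered in \cite{FO}. Theorem \ref{genus16} says that this locus is dense.

One could also try to repair the conjecture by asking that $h^1(C,L)$ be large, or that $L$ be highly very ample. Recall that a linear series is \emph{$q$-very ample} if every effective divisor of degree $q+1$ imposes independent conditions on it. No fixed requirement of either kind is enough.

\begin{theorem}\label{allspec}
Fix integers $s\geq 0$ and $q\geq 1$. There is a sequence of quadruples $(g,r,d,p)$ satisfying (\ref{hyp}), with $g-d+r=s$, $r\to \infty$ and $\rho(g,r,d)/r\to 1$, such that a general curve $[C]\in \cM_g$ carries a $q$-very ample line bundle $L$ of degree $d$ with $h^0(C,L)=r+1$ and
$$\dim K_{p,1}(C,L)\geq \frac{1}{2(s+2)^q}\binom{r}{p-1}.$$
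\end{theorem}

In these examples $p/r\to 1/(s+2)$, so the groups predicted to vanish grow exponentially with the genus.

Both theorems come from secant planes. Green and Lazarsfeld \cite{GL} showed that a $(q+2)$-secant $q$-plane obstructs property $(N_q)$; see \cite{EGHP} for a general treatment. We count the non-linear syzygies that such a plane produces further along the resolution. When there are more than $\delta_p$ of them, linear syzygies must appear as well. The strategy of comparing a geometric supply of syzygies with an unusually small expected Betti number is that of Eisenbud and Popescu \cite{EP}, who used it for general sets of points.

These results fall short of the deepest part of Conjecture \ref{mrc}, which concerns a \emph{general} member of $W^r_d(C)$. We neither prove nor disprove that statement. In particular, we do not settle the case $\rho=0$, or the Prym--Green Conjecture for a general line bundle of degree $2g-2$ in even genus. For the latter, see \cite{FK1} in odd genus, and \cite{PW}, \cite{T} for computations in even genus up to $30$.

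The paper is organized as follows. Section 2 recalls the determinantal description of $K_{p,1}$. In Section 3 we bound the contribution of a secant plane and prove Theorem \ref{genus16}. In Section 4 we construct complete linear series with a prescribed secant plane on a general curve and prove Theorem \ref{allspec}.

\section{The Minimal Resolution Conjecture}

The only property of a general curve that we use is the Brill--Noether theorem \cite{GH}, \cite{ACGH}: for $g-d+r\geq 0$, the variety $W^r_d(C)$ is empty if $\rho(g,r,d)<0$, and is non-empty of dimension $\rho(g,r,d)$ otherwise. We also use that, on any smooth curve, every component of the variety $G^r_d(C)$ of linear series has dimension at least $\rho(g,r,d)$; see \cite{ACGH} Chapter IV.

Let $L$ be a very ample line bundle of degree $d$ on a smooth curve $C$ of genus $g$. Put $V:=H^0(C,L)$, $r:=\dim V-1$ and $s:=h^1(C,L)=g-d+r$, and regard $C$ as a subvariety of $\PP^r$. Let $M$ be the kernel of the evaluation map $V\otimes \OO_{\PP^r}\rightarrow \OO_{\PP^r}(1)$ and let $M_L:=M|_C$. For $1\leq p\leq r$ we set
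$$\F:=\bigwedge^{p-1}M\otimes \OO_{\PP^r}(2)$$
and consider the restriction map
$$u:H^0(\PP^r,\F)\longrightarrow H^0(C,\F|_C).$$
The following description is standard, cf.\ \cite{FO} Section 5.

\begin{lemma}\label{kernel}
We have $\mathrm{Ker}(u)=K_{p,1}(C,L)$ and $\chi(C,\F|_C)-h^0(\PP^r,\F)=\delta_p(g,r,d)$.
\end{lemma}

\begin{proof}
The space $H^0(\PP^r,\F)$ consists of the Koszul cycles in $\bigwedge^{p-1}V\otimes \mathrm{Sym}^2V$. Since the Koszul complex of $\mathrm{Sym}\,V$ is exact in positive degree,
$$H^0(\PP^r,\F)\cong \Bigl(\bigwedge^pV\otimes V\Bigr)\Big/\bigwedge^{p+1}V.$$
Under this identification, the composition of $u$ with the inclusion $H^0(C,\F|_C)\subset \bigwedge^{p-1}V\otimes H^0(C,L^{\otimes 2})$ is the Koszul differential of $(C,L)$. Hence its kernel is $K_{p,1}(C,L)$. The same identification gives
$$h^0(\PP^r,\F)=(r+1)\binom{r+1}{p}-\binom{r+1}{p+1}=\binom{r}{p-1}\frac{(r+1)(r+2)}{p+1}.$$
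Finally, $\F|_C$ has rank $\binom{r}{p-1}$ and slope $2d-(p-1)d/r$, so Riemann--Roch gives the second assertion.
\end{proof}

Substituting $g=d-r+s$, we find
\begin{equation}\label{delta}
\rho(g,r,d)=d-(s+1)r,\qquad \frac{\delta_p(g,r,d)}{\binom{r}{p-1}}=\frac{r+1-p}{r}\Bigl(d-\frac{r(r+1)}{p+1}\Bigr)-s.
\end{equation}

\section{Secant planes and linear syzygies}

We keep the notation of Section 2.

\begin{proposition}\label{secant}
Let $1\leq q<p\leq r-s$. Suppose that an effective divisor $D$ of degree $q+2$ on $C$ spans a $q$-plane $\Lambda\subset \PP^r$. Then
$$\dim K_{p,1}(C,L)\geq \binom{r-q}{p-1-q}-\delta_p(g,r,d).$$
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{vanishing}
H^1\bigl(C,\F|_C(-D)\bigr)=0.
\end{equation}
Choose general points $x_1,\ldots,x_{r-1}\in C$. Since $L$ is very ample, \cite{Lz} Lemma 1.4.1 gives an exact sequence
$$0\longrightarrow L^{\vee}(x_1+\cdots+x_{r-1})\longrightarrow M_L\longrightarrow \bigoplus_{i=1}^{r-1}\OO_C(-x_i)\longrightarrow 0.$$
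For $I\subset \{1,\ldots,r-1\}$ write $x_I:=\sum_{i\in I}x_i$. Taking exterior powers, we obtain a filtration of $\F|_C(-D)$ whose quotients are the line bundles
$$L^{\otimes 2}(-D-x_I) \ \mbox{ with } |I|=p-1, \qquad L(x_J-D)\ \mbox{ with } |J|=r+1-p.$$
Those of the first kind are non-special, since their degree exceeds $2g-2$ by
$$2(r-s)-p-q+1\geq 2.$$
For those of the second kind, note that $h^0(C,L(-D))=r-q$, so $h^0(C,K_C\otimes L^{\vee}(D))=s+1$ by Riemann--Roch. The divisor $x_J$ is general of degree at least $s+1$, hence $H^0(C,K_C\otimes L^{\vee}(D-x_J))=0$. By Serre duality, (\ref{vanishing}) follows.

Thus $H^1(C,\F|_C)=0$, and Lemma \ref{kernel} yields
\begin{equation}\label{euler}
\dim K_{p,1}(C,L)=\dim \mathrm{Coker}(u)-\delta_p(g,r,d).
\end{equation}
Moreover, (\ref{vanishing}) shows that $H^0(C,\F|_C)\rightarrow H^0(D,\F|_D)$ is surjective. Since $D\subset \Lambda$ as schemes, the map $H^0(\PP^r,\F)\rightarrow H^0(D,\F|_D)$ factors through
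$$v:H^0(\Lambda,\F|_{\Lambda})\longrightarrow H^0(D,\F|_D).$$
Therefore $\mathrm{Coker}(u)$ surjects onto $\mathrm{Coker}(v)$.

Now $M|_{\Lambda}\cong \Omega_{\Lambda}(1)\oplus \OO_{\Lambda}^{\oplus (r-q)}$, and $\bigwedge^q\bigl(\Omega_{\Lambda}(1)\bigr)=\OO_{\Lambda}(-1)$. Hence $\F|_{\Lambda}$ has a direct summand consisting of $\binom{r-q}{p-1-q}$ copies of $\OO_{\Lambda}(1)$. Each copy has $q+1$ sections on $\Lambda$ and $q+2$ sections on $D$. It follows that
$$\dim \mathrm{Coker}(u)\geq \dim \mathrm{Coker}(v)\geq \binom{r-q}{p-1-q},$$
and we conclude by (\ref{euler}).
\end{proof}

\noindent
\emph{Proof of Theorem \ref{genus16}.} Here $s=1$, and (\ref{delta}) gives $\rho=6$ and
$$\delta_3(16,9,24)=36\Bigl(\frac{7}{9}\cdot \frac{3}{2}-1\Bigr)=6.$$
The first condition in (\ref{hyp}) reads $1\leq 3\leq 9$, so (\ref{hyp}) holds.

A general curve $C$ of genus $16$ has gonality $9$. By Riemann--Roch, the members of $W^9_{24}(C)$ are the bundles $L=K_C(-B)$ with $B$ effective of degree $6$. For all $x,y\in C$ we have $h^0(C,\OO_C(B+x+y))=1$. Hence $h^0(C,L)=10$ and $h^0(C,L(-x-y))=8$, so $L$ is very ample.

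Now take $A\in W^1_9(C)$ and write a member of $|A|$ as $B+D$, with $B$ and $D$ effective of degrees $6$ and $3$. The resulting bundles $L=K_C(-B)$ form a one-dimensional family, because $B$ varies in a one-dimensional family and is determined by $L$. We have
$$h^0(C,L(-D))=h^0(C,K_C\otimes A^{\vee})=8,$$
so $D$ spans a line in $\PP^9$. Proposition \ref{secant} with $q=1$ and $p=3$ gives
$$\dim K_{3,1}(C,L)\geq \binom{8}{1}-6=2.$$
\hfill $\Box$

\begin{example}
The failure in the range $\rho<r-2$ need not be small, and does not require trisecant lines. Take $(g,r,d,p)=(57,30,86,10)$. Then $s=1$, $\rho=26$ and
$$\delta_{10}=\frac{1}{55}\binom{30}{9}=260130,$$
so (\ref{hyp}) holds. A general curve of genus $57$ has gonality $30$. Hence every $L=K_C(-B)$ with $B$ effective of degree $26$ is $2$-very ample. If $B$ is contained in a member of a minimal pencil, the four residual points span a plane. Proposition \ref{secant} then gives
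$$\dim K_{10,1}(C,L)\geq \binom{28}{7}-260130=923910.$$
\end{example}

\section{Counterexamples of arbitrary speciality}

We create a secant plane by projecting a linear series of larger dimension, and then deform the result to a complete linear series while keeping the plane.

\begin{lemma}\label{existence}
Let $q\geq 1$, $r\geq 2q+1$ and $s:=g-d+r\geq 0$. Assume that
\begin{equation}\label{window}
(r+2)(s+1)\leq g<(r-2q)(s+2).
\end{equation}
Let $[C]\in \cM_g$ be general and let $D$ be a reduced effective divisor of degree $q+2$ on $C$. Then there is a $q$-very ample line bundle $L$ of degree $d$ with $h^0(C,L)=r+1$, such that $D$ spans a $q$-plane in the embedding given by $L$.
\end{lemma}

\begin{proof}
Put $\rho:=\rho(g,r,d)$. By (\ref{window}) and the Brill--Noether theorem, $W^{r+1}_d(C)$ is non-empty of dimension $\rho-r-s-2$, while $W^{r-2q-1}_{d-2q-3}(C)=\emptyset$. If $L_0\in W^{r+1}_d(C)$ and $F$ is effective of degree $2q+3$, we therefore have
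$$r+2\leq h^0(C,L_0)\leq h^0(C,L_0(-F))+2q+3\leq r+2.$$
So every $L_0\in W^{r+1}_d(C)$ has exactly $r+2$ sections and is $(2q+2)$-very ample.

Consider the degeneracy locus
$$Z:=\bigl\{(L,V)\in G^r_d(C): \mathrm{rank}\bigl(V\rightarrow H^0(D,L|_D)\bigr)\leq q+1\bigr\}.$$
It is the locus where a morphism between vector bundles of ranks $r+1$ and $q+2$ fails to be surjective. Hence each of its components has dimension at least $\rho-(r-q)$.

An incomplete series in $G^r_d(C)$ is given by a bundle $L_0\in W^{r+1}_d(C)$ and a centre of projection $z\in \PP^{r+1}$. It belongs to $Z$ exactly when $z$ lies in the span $\langle D\rangle\cong \PP^{q+1}$. The incomplete members of $Z$ thus form a closed subset of dimension
$$(\rho-r-s-2)+(q+1)=\rho-(r-q)-(s+1).$$
Consequently, the general point of every component of $Z$ is a complete series.

It remains to find one $q$-very ample member of $Z$. Fix $L_0$ and choose $z\in \langle D\rangle$ outside the spans of the proper subsets of $D$. Let $F$ be effective of degree $q+1$. Since $L_0$ is $(2q+2)$-very ample, the least common multiple of $D$ and $F$ imposes independent conditions on it. Hence
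$$\langle D\rangle\cap \langle F\rangle=\langle \gcd(D,F)\rangle,$$
which does not contain $z$. So $z\notin \langle F\rangle$ for every such $F$, and projection from $z$ defines a $q$-very ample series $\ell_0\in Z$.

Being $q$-very ample is an open condition. A general point of a component of $Z$ through $\ell_0$ is therefore complete and $q$-very ample, and $D$ imposes exactly $q+1$ conditions on it.
\end{proof}

By Proposition \ref{secant}, it is now enough to make $\delta_p/\binom{r}{p-1}$ positive and arbitrarily small within the range (\ref{window}).

\vskip 4pt
\noindent
\emph{Proof of Theorem \ref{allspec}.} For a positive integer $b$ we set
\begin{align*}
p&:=(s+1)b(b+1), & r&:=(s+2)(p+1)+b,\\
d&:=(s+2)(r+b+1)+s+1, & g&:=d-r+s.
\end{align*}
We let $b\to \infty$, keeping $s$ and $q$ fixed. Then $b=O(\sqrt{r})$, $p/r\to 1/(s+2)$, and
$$g=(s+1)r+(s+2)(b+1)+2s+1,\qquad \rho=r+(s+2)(b+1)+s+1.$$
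In particular $\rho/r\to 1$. For large $b$ we have $r\geq 2q+1$ and $q<p\leq r-s=d-g$, and (\ref{window}) holds.

The lower bound on $p$ in (\ref{hyp}) follows from $2r-g\leq 2p$. This inequality is clear for $s\geq 1$, since then $g>2r$. For $s=0$ we have $2r-g=2p-b-1$.

Next we estimate $\beta:=\delta_p(g,r,d)/\binom{r}{p-1}$. From the identity
$$r(r+1)=(s+2)(p+1)(r+b+1)+b(b+1)$$
we obtain
$$d-\frac{r(r+1)}{p+1}=s+1-\frac{p}{(s+1)(p+1)}=\frac{s(s+2)}{s+1}+\frac{1}{(s+1)(p+1)}.$$
The factor $(r+1-p)/r$ is larger than $(s+1)/(s+2)$ and converges to it. By (\ref{delta}), it follows that $\beta>0$ and $\beta\to 0$. Since $r(p+1)\beta$ is an integer and $r\geq 2(p-1)$, we get
$$\delta_p(g,r,d)\geq \frac{1}{r(p+1)}\binom{r}{p-1}\geq \frac{2^{p-1}}{r(p+1)}.$$
This exceeds $\rho$ for large $b$, so (\ref{hyp}) is satisfied.

Let $L$ be a line bundle provided by Lemma \ref{existence}. By Proposition \ref{secant},
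$$\frac{\dim K_{p,1}(C,L)}{\binom{r}{p-1}}\geq \frac{\binom{r-q}{p-1-q}}{\binom{r}{p-1}}-\beta=\prod_{i=0}^{q-1}\frac{p-1-i}{r-i}-\beta.$$
The right hand side tends to $(s+2)^{-q}$, so it is at least $\frac{1}{2}(s+2)^{-q}$ for large $b$.
\hfill $\Box$

\vskip 4pt
The examples of Theorem \ref{allspec} have $\rho=r+O(\sqrt{r})$, just outside the range of \cite{AF}, while the two examples of Section 3 lie inside it. This leaves the following problem open.

\begin{question}
Does Conjecture \ref{mrc} have only finitely many exceptions $(g,r,d,p)$ with $g-d+r\geq 1$ and $\rho(g,r,d)<r-2$?
\end{question}

\end{document}
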